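\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}

\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Multiplicity--free subvarieties]
{Multiplicity--free subvarieties of Kac--Moody flag varieties}
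\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $V$ be a subvariety of a flag variety of an arbitrary Kac--Moody
group, whose class is a sum of distinct Schubert classes. We prove
that $V$ and the affine cones over it are normal and Cohen--Macaulay,
that they are $F$--rational in positive characteristic and have
rational singularities in characteristic zero, and that $V$
degenerates to a reduced Cohen--Macaulay union of Schubert varieties.
For groups of finite type, this is due to Brion and Larson.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to remove the assumption that the group is
finite--dimensional from Brion's theorem on multiplicity--free
subvarieties \cite{Br03}. Let $G$ be a Kac--Moody group over an
algebraically closed field, $P$ a standard parabolic subgroup, and
$X=G/P$ the corresponding flag variety. The generalized Cartan matrix
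need not be symmetrizable, $P$ need not be of finite type, and the
characteristic is arbitrary. The ind--variety $X$ is the union of its
Schubert varieties $X_w$, which are projective. By a {\it subvariety}
of $X$ we mean an integral closed subscheme $V$ of one of them. The
class of $V$ modulo rational equivalence has a unique expansion
$[V]=\sum a_w[X_w]$, and $V$ is called {\it multiplicity--free} if
every $a_w$ is $0$ or $1$.

\smallskip

By the Chevalley formula, this holds for the integral hyperplane
sections of $X_w$ in the embedding given by a weight $\lambda$, whenever
$w$ is $\lambda$--minuscule. It holds for all subvarieties having the
class of a Schubert variety. Also, if $V\subseteq G/B$ is
multiplicity--free and $\pi$ is the $\mP^1$--fibration of $G/B$ defined
by a simple root, then $\pi^{-1}\pi(V)$ is multiplicity--free. So each
example in the flag variety of a Levi subgroup of finite type gives
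examples of unbounded dimension when the Weyl group is infinite.

\begin{theorem}\label{main}
Let $V\subseteq X$ be a multiplicity--free subvariety of dimension $d$,
and let $V_0$ be the reduced union of the Schubert varieties that occur
in its class.
\begin{enumerate}
\item
$V$ is normal and Cohen--Macaulay. It is $F$--rational in positive
characteristic, and has rational singularities in characteristic zero.
\item
$V$ degenerates flatly in $X$ to $V_0$, and $V_0$ is Cohen--Macaulay.
\item
Let $\cL$ be the invertible sheaf on $X$ associated with a dominant
character of $P$. Then $H^n(V,\cL)=0$ for $n\ge 1$, and
$H^0(X_y,\cL)\to H^0(V,\cL)$ is onto for every $X_y$ containing $V$.
If $\cL$ is ample, then $H^n(V,\cL^{-1})=0$ for $n<d$.
\item
If $\cL$ is ample, the affine cone over $V$ in the embedding given by
$\cL$ has all the properties listed in {\rm (1)}.
\item
The intersection of $V$ with any translate of any opposite Schubert
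variety is connected or empty.
\end{enumerate}
\end{theorem}

For $G$ of finite type, Brion \cite{Br03} proved (2), (3), and the
normality and Cohen--Macaulayness in (1) and (4); he obtained rational
singularities in \cite{Br01,Br03}. Another proof for products of
projective spaces is given in \cite{CCC23}. Recently Larson
\cite{La26} established $F$--rationality, again in finite type. For
general $G$, the case of a Schubert variety goes back to Kumar
\cite{Ku87} and Mathieu \cite{Ma88}, and Kumar and Schwede \cite{KS14}
treated Richardson varieties in the symmetrizable case.

\smallskip

The proofs of Brion and Larson replace $V$ repeatedly with
$\pi^{-1}\pi(V)$, until the nonsingular variety $G/B$ is reached. For
an infinite Weyl group this process never stops, and the induction has
no starting point. We study instead the intersections of the translates
of $V$ with opposite Schubert varieties, by means of \'etale cohomology
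with $\mF_p$--coefficients in characteristic $p$. Section 1 states a
criterion for $F$--rationality in terms of these intersections (Theorem
\ref{criterion}). Section 2 contains the results on
$\mF_p$--cohomology that are used to prove it in Section 3; the main
one is Lemma \ref{key}. In Section 4 we construct the degeneration
directly, deduce that the criterion applies, and obtain Theorem
\ref{main}. Characteristic zero is reached by reduction modulo $p$.

\smallskip

Coefficients equal to $2$ cannot be allowed in Theorem \ref{main}, as
shown by a nodal curve of bidegree $(2,2)$ in $\mP^1\times\mP^1$. Nor
can $F$--rationality be improved to $F$--regularity: multiplicity--free
varieties need not even be $F$--pure, see \cite{La26} \S 2. The theorem
applies to the affine Grassmannians and affine flag varieties of simply
connected simple groups, which are Kac--Moody flag varieties by
\cite{PR08} \S 9. For loop groups whose fundamental group has order
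divisible by $p$ this identification fails, and so does the normality
of Schubert varieties \cite{HLR18}.

\section{A criterion for $F$--rationality of subvarieties of flag
varieties}

We first set up notation; see \cite{Ti87,Ma88,Ma89,Ku02} for
background. The ground field $k$ is algebraically closed. A
{\it variety} is an integral separated $k$--scheme of finite type.
Locally closed subsets carry their reduced structure, unless otherwise
stated.

We take for $G$ the minimal Kac--Moody group of a simply connected root
datum with linearly independent simple roots. Let $T$ be the standard
torus, $U_\beta$ the root subgroup of a real root $\beta$, and $U$,
$U^-$ the subgroups generated by the positive, resp.~negative root
subgroups; put $B=TU$. We fix a one--parameter subgroup $\gamma$ of $T$
which is negative on all simple roots.

The set $W^P$ of minimal representatives of $W/W_P$ has the Bruhat
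order, the length function $\ell$, and a left action of $W$. We regard
it as a set of $T$--fixed points in $X$, with smallest element $e$. Put
$$
C_v=Uv,\qquad C^v=U^-v,\qquad X_v=\bigcup_{w\le v}C_w,\qquad
X^v=\bigcup_{w\ge v}C^w.
$$
The $C_v$ form a partition of $X$, and so do the $C^v$. The opposite
Schubert variety $X^v$ meets $X_y$ in a closed subset, which is
non--empty if and only if $v\le y$; moreover, $X^v\cap X_v=\{v\}$. As
$t\to0$, $\gamma(t)$ contracts $C^v$ to $v$. The $U_\beta$ with
$\beta>0$ and $v^{-1}\beta<0$ generate a unipotent algebraic group
$U_v$, and the orbit map $U_v\to C_v$ is an isomorphism.

We use the following results of Mathieu \cite{Ma88,Ma89}.

\smallskip

\noindent
(M1) The Schubert varieties, their inclusions, and the invertible
sheaves $\cL$ come by base change from flat projective
$\mZ$--schemes. Each $X_y$ is projectively normal for every ample
$\cL$.

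\smallskip

\noindent
(M2) In characteristic $p$, each $X_y$ is Frobenius split relative to an
ample divisor, compatibly with all its Schubert subvarieties.

\smallskip

\noindent
The splitting is obtained from a Bott--Samelson variety, as in
\cite{BK05} \S\S 2.2--2.3; the ample divisor is the zero locus of a
section that does not vanish at $e$.

Let $s$ be a simple reflection with simple root $\alpha$. Let $L$ be the
reductive group generated by $T$, $U_\alpha$, $U_{-\alpha}$, and let
$\dot s\in L$ represent $s$. Then $U=U_\alpha\ltimes R$, where $R$ is
normalized by $L$ and contains $U_\beta$ for all positive
$\beta\neq\alpha$. If $sv=v$ in $W^P$, then $L$ fixes $v$ and preserves
$C_v$ and $C^v$. If $sv>v$, then
$$
C_v\cup C_{sv}=\bigsqcup_{l\in L/TU_\alpha} l\,C_v,\qquad
C^v\cup C^{sv}=\bigsqcup_{l\in L/TU_{-\alpha}} l\,C^{sv};
\leqno(1)
$$
in particular, $U_\alpha$ has no fixed point in $C_{sv}$, and
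$U_{-\alpha}$ has none in $C^v$. Together with the lifting property of
the Bruhat order, this gives the following alternative.

\smallskip

\noindent
$(*)$ If $sv\ge v$, then $X^v$ is $L$--stable. If $sv<v$, then
$X^{sv}=LX^v$, and each point of $X^{sv}$ lies on exactly one, or on
all, of the translates $lX^v$, $l\in L/TU_{-\alpha}\cong\mP^1$.

\smallskip

The next lemma is essentially well known (see \cite{KL79} Lemma A.4 and
\cite{Br99} for the first part). We include a proof in the generality
that we need.

\begin{lemma}\label{slice}
Let $v\le y$.
\begin{enumerate}
\item
The action map $U_v\times(C^v\cap X_y)\to X_y$ is an isomorphism onto an
affine open subset $N_v$.
\item
$X^v\cap X_y$ is irreducible of dimension $\ell(y)-\ell(v)$, and
$C^v\cap C_y$ is open and dense in it.
\item
If $v<sv\le y$, then $U_\alpha(C^{sv}\cap C_y)$ is dense in
$X^v\cap C_y$.
\end{enumerate}
\end{lemma}

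\begin{proof}
(1) The set $N_v=\dot vC^e\cap X_y=U_v(C^v\cap X_y)$ is the
non--vanishing locus of an extremal weight section of an ample sheaf.
So it is open and affine. It is contracted to $v$ by $v(\gamma)$; hence
$N_v\cap X_v=C_v$, and $N_v$ meets $X^w$ only if $w\le v$. Lift
coordinates of $C_v\cong U_v$ to $T$--eigenfunctions on $N_v$, and let
$S$ be their zero scheme. The map $U_v\times S\to N_v$ is \'etale at
$(1,v)$, and equivariant for $v(\gamma)$, which contracts both sides.
So it is an isomorphism, and $S$ is integral. The chosen functions have
negative $\gamma$--weights, whence $C^v\cap X_y\subseteq S$. Equality
follows, since $N_v=U_v(C^v\cap X_y)$.

(2) By (1), $C^v\cap X_y=X^v\cap N_v$ is affine and irreducible of
dimension $\ell(y)-\ell(v)$, and it meets $C_y$. The boundary of its
closure has pure codimension one. So this boundary is the union of the
closures of $C^w\cap X_y$, for certain $w\le y$ covering $v$. Every
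$w\le y$ covering $v$ occurs: the point $w$ lies in the boundary, because
of the $T$--stable curve joining it to $v$, and it lies in no other
$X^{w'}$ with $\ell(w')=\ell(w)$. We conclude by descending induction on
$v$.

(3) The translates of $C^{sv}\cap C_y$ under $U_\alpha$ are disjoint, so
their union has the dimension of $X^v\cap C_y$.
\end{proof}

The group $U$ acts on $X_y$ through its image $H$ in the linear group of
$H^0(X_y,\cL)$, for a fixed ample $\cL$. This is a connected unipotent
algebraic group, normalized by $T$.

\begin{lemma}\label{generation}
$H$ is generated by the images of the simple root subgroups.
\end{lemma}

\begin{proof}
We show that the subgroup $H'$ generated by these images contains the
image of $U_\beta$, by induction on the height of $\beta>0$, and for all
$y$ at once. If $\beta$ is not simple, choose $s$ such that $s\beta$ has
smaller height; then $s\beta$ is positive and distinct from $\alpha$.
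Enlarging $y$, we may assume that $X_y$ is $L$--stable. We now replace
all groups with their images.

Let $N\subseteq R$ be the closed subgroup generated by the
$U_\alpha$--conjugates of the $U_{\alpha'}$, for simple
$\alpha'\ne\alpha$; then $H'=U_\alpha N$. As $U_{-\alpha}$ commutes with
$U_{\alpha'}$, we have $lU_{\alpha'}l^{-1}\subseteq N$ for all
$l\in U_\alpha TU_{-\alpha}$, hence for all $l\in L$. So $L$ normalizes
$N$. The group $L\cap R$ is unipotent and normal in $L$, hence trivial,
so that $H'\cap R=N$. By induction $U_{s\beta}\subseteq N$, and
therefore $U_\beta\subseteq N$.
\end{proof}

Assume now that $k$ has characteristic $p>0$. Recall that a variety is
{\it $F$--injective} if Frobenius acts injectively on the local
cohomology modules of its local rings. It is {\it $F$--rational} if it
is Cohen--Macaulay and its dualizing sheaf has no proper non--zero
coherent subsheaf stable under the trace of Frobenius; it is then normal.
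We say that a proper scheme $Y$ over an algebraically closed field of
characteristic $p$ is {\it acyclic} if its \'etale cohomology
$H^*(Y,\mF_p)$ is $\mF_p$, placed in degree $0$. Such a scheme is
non--empty and connected. Our criterion is the following.

\begin{theorem}\label{criterion}
Let $V\subseteq X_y$ be a subvariety meeting $C_y$, in characteristic
$p>0$. Assume that $bV\cap X^v$ is acyclic or empty, for all $v$ and all
$b$ in a dense open subset of $H$.

Then this holds for every $b\in H$, and the constant sheaf $\mF_p$ on
$V$, shifted by $\dim(V)$, is a simple perverse sheaf.

If moreover $V$ is $F$--injective, then it is $F$--rational.
\end{theorem}

\section{Cohomology with coefficients in $\mF_p$}

In this section and the next, $k$ has characteristic $p>0$. We write
$\mF_Y$ for the constant \'etale sheaf $\mF_p$ on $Y$, and $H^*_c(Y)$ for
its cohomology with compact supports. Direct images with compact
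supports preserve constructibility and commute with base change. By the
Artin--Schreier sequence, a proper scheme $Y$ with $H^*(Y,\cO_Y)=k$ is
acyclic. In particular, $\mP^1$ is acyclic and $H^*_c(\mA^1)=0$.

\begin{lemma}\label{additive}
If $\mG_a$ acts without fixed points on a quasi--projective reduced
scheme $Y$, then $H^*_c(Y)=0$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem, $Y$ has a finite stratification by invariant
locally closed subsets having geometric quotients. The reduced fibers of
the quotient maps are affine lines, so the direct images with compact
supports of the constant sheaf vanish.
\end{proof}

If $\Lambda$ is the difference of two finite lower sets of $W^P$, then
$C_\Lambda=\bigcup_{v\in\Lambda}C_v$ is locally closed. We put
$$
h_u(\Lambda)=H^*_c(C_\Lambda\cap C^u).
$$
For a lower subset $\Lambda'$ of $\Lambda$, the groups $h_u(\Lambda)$,
$h_u(\Lambda')$, $h_u(\Lambda\setminus\Lambda')$ fit in a long exact
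sequence. To an open subset $O\subseteq C_y$ we attach the finite lower
set
$$
\Theta(O)=\{v\in W^P~\vert~ O\cap X^v\neq\emptyset\}.
$$
The induction in the following proof is modelled on Deodhar's
decomposition of Richardson varieties \cite{De85}.

\begin{lemma}\label{key}
Let $u\ne y$ in $W^P$, and let $O\subseteq C_y$ be an open subset,
invariant under the stabilizer $U(u)$ of $u$ in $U$. Then
$h_u(\Theta(O))=0$.
\end{lemma}

\begin{proof}
We argue by induction on $\ell(y)$, the case $y=e$ being trivial. Choose
$s$ with $sy<y$, and put $\Theta=\Theta(O)$. We record three facts, valid
for any $x,z\in W^P$.

\smallskip

(a) If $s\Lambda=\Lambda$ and $sx>x$, then $h_x(\Lambda)=0$.

(b) If $sv<v$ for all $v\in\Lambda$, then
$H^*_c(C_\Lambda\cap(C^x\cup C^{sx}))=0$.

(c) If $O'\subseteq C_z$ is open and $U_\alpha$--stable,
$v\in\Theta(O')$ and $v<sv\le z$, then $sv\in\Theta(O')$.

\smallskip

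\noindent
Indeed, (a) and (b) follow from Lemma \ref{additive} applied to
$U_{-\alpha}$, resp.~$U_\alpha$, and (c) from Lemma \ref{slice}(3).

Let $R(u)$ be the stabilizer of $u$ in $R$. We have
$U(u)=U_\alpha R(u)$ if $su\ge u$, and $U(u)=R(u)$ if $su<u$. If
$su\le u$, then $U_{-\alpha}$ fixes $u$, and hence normalizes $R(u)$.

If $su>u$, then $O$ is $U_\alpha$--stable. So $s\Theta=\Theta$ by (c),
and (a) concludes. From now on $su\le u$; in particular, $u\ne sy$. Put
$$
\Theta'=\{v\in\Theta~\vert~v\le sy\},\qquad
\Lambda=\Theta\setminus\Theta'.
$$
It suffices to show that $h_u(\Theta')=h_u(\Lambda)=0$.

Let $O'=U_{-\alpha}O\cap C_{sy}$ if $su<u$, and $O'=LO\cap C_{sy}$ if
$su=u$. This is an open $U(u)$--stable subset of $C_{sy}$. We claim that
$\Theta(O')=\Theta'$. Let $v\in\Theta'$. The set $U_{-\alpha}C_{sy}$ is
the complement of $\dot sC_{sy}$ in $C_y\cup C_{sy}$, so it is open in
$X_y$; it meets $X^v$ at $sy$. As $X^v\cap X_y$ is irreducible, the set
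$O\cap U_{-\alpha}C_{sy}$ meets $X^v$. Since $X^v$ is
$U_{-\alpha}$--stable, $v\in\Theta(O')$. Conversely, let
$v\in\Theta(O')$. If $su<u$, then $O$ meets $U_{-\alpha}X^v=X^v$. If
$su=u$, then $O$ meets $LX^v=X^{\min(v,sv)}$, and hence $X^v$ by (c).
This proves the claim, and $h_u(\Theta')=0$ by induction.

By the lifting property, $sv<v$ for all $v\in\Lambda$. If $su=u$, then
$h_u(\Lambda)=0$ by (b). So assume that $su<u$, and put
$$
O''=U_\alpha(\dot s^{-1}O\cap C_{sy}),\qquad
\Gamma=\{v~\vert~ v\le sy \text{ and } sv\le sy\}.
$$
Then $O''$ is open in $C_{sy}$ and stable under
$U(su)=U_\alpha\,\dot s^{-1}R(u)\dot s$, and $\Gamma$ is an $s$--stable
lower set. The map $v\mapsto sv$ is a bijection from
$[e,y]\setminus[e,sy]$ to $[e,sy]\setminus\Gamma$. For $v$ in the first
set, $X^v$ misses $C_{sy}$. So $X^v$ misses $U_{-\alpha}C_{sy}$, and
$U_\alpha X^v$ misses $C_{sy}$. By (1) and $(*)$, it follows that
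$$
X^v\cap C_y=X^v\cap\dot sC_{sy}=\dot s\,(X^{sv}\cap C_{sy}).
$$
As $X^{sv}$ is $U_\alpha$--stable, we see that $v\in\Theta$ if and only
if $sv\in\Theta(O'')$. Thus,
$$
s\Lambda=\Theta(O'')\setminus\Gamma.
$$
Now $h_{su}(\Theta(O''))=0$ by induction, and
$h_{su}(\Theta(O'')\cap\Gamma)=0$ by (c) and (a). Hence
$h_{su}(s\Lambda)=0$. The set $\Lambda\cup s\Lambda$ is the complement of
$\Gamma$ in the lower set $\Theta(O'')\cup s\Theta(O'')$, and
$h_{su}(\Lambda\cup s\Lambda)=0$ by (a). Hence $h_{su}(\Lambda)=0$.
Finally, (b) yields $h_u(\Lambda)=0$.
\end{proof}

\begin{lemma}\label{unions}
If $\Theta$ is a finite lower set and $v\in\Theta$, then
$C_\Theta\cap X^v$ is acyclic.
\end{lemma}

\begin{proof}
Lemma \ref{key} with $O=C_w$ gives $H^*_c(X_w\cap C^u)=0$ for $u\ne w$.
So $X_w\cap X^v$ has the cohomology of the point $w$, for all $v\le w$.
If $\Theta$ has several maximal elements, choose one of them, $w\ne v$.
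The assertion then follows by induction on the size of $\Theta$, from the
Mayer--Vietoris sequence for $\Theta=[e,w]\cup(\Theta\setminus\{w\})$.
\end{proof}

Next we recall some facts on perverse $\mF_p$--sheaves, for the middle
perversity. The category $\pD^{\le0}$ consists of the bounded
constructible complexes whose $i$th cohomology sheaf is supported in
dimension at most $-i$, for all $i$.

\smallskip

\noindent
(P1) Perverse sheaves have finite length. The simple ones are the
intermediate extensions of shifted simple local systems on nonsingular
locally closed subvarieties. On a nonsingular variety, and for complexes
with locally constant cohomology sheaves, perverse and ordinary
cohomology agree up to a shift (\cite{Ga04}, \cite{Ca22} \S 2).

\smallskip

\noindent
(P2) If $f$ is smooth of relative dimension $n$, then $f^*[n]$ is
$t$--exact and commutes with intermediate extension (\cite{Ca22} \S 2).

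\smallskip

\noindent
(P3) If $f$ is affine, then $Rf_!$ is $t$--exact (\cite{BBLSZ}
Theorem 1.1).

\smallskip

\noindent
(P4) If a variety $Y$ is $F$--injective and $\mF_Y[\dim Y]$ is perverse
and simple, then $Y$ is $F$--rational.

\smallskip

\noindent
The last fact comes from the anti--equivalence between perverse sheaves
and Cartier modules up to nilpotence, under which the constant sheaf
corresponds to the dualizing complex (\cite{Ba23}; see also
\cite{BBLSZ}). The assumption on $\mF_Y$ means that the trace of
Frobenius is nilpotent on the cohomology sheaves of the dualizing complex
other than $\omega_Y$, and on the quotient of $\omega_Y$ by any non--zero
stable subsheaf. By $F$--injectivity it is also surjective on these
sheaves, so they vanish.

Let $Y$ be a variety of dimension $n$, and let $\IC_Y$ be the simple
perverse sheaf extending $\mF_p[n]$ from the nonsingular locus. The
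complex $\mF_Y[n]$ lies in $\pD^{\le0}$, and has no non--zero morphism to
a perverse sheaf supported in dimension less than $n$. So there is a
canonical morphism $\mF_Y[n]\to\IC_Y$, which is onto on $\pH^0$. We
denote by $\Delta(Y)$ the closure of the support of its cone. This is a
proper closed subset of $Y$, and it is empty if and only if $\mF_Y[n]$ is
perverse and simple. It is invariant under automorphisms, and
$\Delta(\mA^1\times Y)=\mA^1\times\Delta(Y)$ by (P2).

The next lemma is a topological form of the inductive step in
\cite{Br03} and \cite{La26}. The vanishing theorem used by Larson is
replaced here with an adjunction argument, as in \cite{BBD82} \S 4.2.

\begin{lemma}\label{line}
Let $Y'$ be a variety and $Y\subseteq\mP^1\times Y'$ a closed subvariety.
Assume that $Y\to Y'$ is generically finite, and that each of its fibers
is, as a set, either one point or $\mP^1$. If $\Delta(Y')$ is empty, then
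$\Delta(Y)$ is a union of fibers of the projection
$\pi:\mP^1\times Y'\to Y'$.
\end{lemma}

\begin{proof}
Let $n=\dim(Y)$. We first check that $R\pi_*\IC_Y\in\pD^{\ge0}$.
Otherwise, its lowest perverse cohomology sheaf $\cQ$ has degree $j<0$,
and vanishes on a dense open subset of $Y'$. Adjunction gives a non--zero
morphism $\pi^*\cQ[-j]\to\IC_Y$. As $\pi^*\cQ[1]$ is perverse, we must
have $j=-1$, and the simple object $\IC_Y$ is a quotient of
$\pi^*\cQ[1]$. This is absurd, since $Y$ dominates $Y'$.

Complete the canonical morphism to a triangle
$\cC\to\mF_Y[n]\to\IC_Y$; then $\cC\in\pD^{\le0}$. For a constructible
sheaf, $R^i\pi_*$ vanishes if $i\ge2$ (the coefficients being $\mF_p$),
and $R^1\pi_*$ vanishes wherever the support has finite fibers. It follows
that $R\pi_*\cC\in\pD^{\le0}$. On the other hand,
$R\pi_*\mF_Y[n]=\mF_{Y'}[n]$ is simple, and its map to
$\pH^0(R\pi_*\IC_Y)$ is generically an isomorphism, hence injective. So
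$R\pi_*\cC\in\pD^{\ge1}$, and therefore $R\pi_*\cC=0$.

Let $Z$ be an irreducible component of $\Delta(Y)$. If
$Z\ne\pi^{-1}\pi(Z)$, then $\Delta(Y)$ has a finite fiber over the
generic point of $\pi(Z)$, and $\cC$ has a non--zero stalk in that fiber.
This contradicts the vanishing of $R\pi_*\cC$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

Consider the map $\mu:H\times V\to X_y$, $(b,x)\mapsto bx$. For $v\le y$,
put
$$
M^v=\mu^{-1}(X^v),\qquad D_v=\{b\in H~\vert~bV\cap X^v\neq\emptyset\}.
$$
The projection $q:H\times V\to H$ is proper and maps $M^v$ onto $D_v$.
Clearly, $D_w\subseteq D_v$ if $v\le w$.

By Lemma \ref{slice}(1) and equivariance,
$\mu^{-1}(N_v)\cong U_v\times\mu^{-1}(C^v)$. So each $\mu^{-1}(C^v)$ is
irreducible, and $\mu$ is a trivial fibration over $C_y=N_y$. With Lemma
\ref{slice}(2), this shows that the irreducible set
$\mu^{-1}(C^v\cap C_y)$ is dense in $M^v$. Thus, $D_v$ is a closed
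subvariety of $H$. In the same way, Lemma \ref{slice}(3) shows that
$U_\alpha D_v$ is dense in $D_{sv}$ if $sv<v$.

In the first two steps, we prove that a bad locus is empty by showing that
it is invariant under all simple root subgroups. This is the idea of
\cite{Br03} Lemma 4. Here it is applied in the space $H$ of translations,
where induction on $\ell(v)$ is available.

\medskip

\noindent
{\it Step 1: every $bV\cap X^v$ is acyclic or empty.}
We argue by induction on $\ell(v)$. Let $E\subseteq H$ be the set of those
$b$ for which the assertion fails. By assumption, $E$ is not dense. By
Lemma \ref{generation}, it suffices to show that
$U_\alpha b\subseteq\overline E$ for all $b\in E$ and all simple roots
$\alpha$. This is clear from $(*)$ if $sv\ge v$. If $sv<v$, consider
$$
Y=\{(l,x)\in\mP^1\times bV~\vert~x\in lX^v\}.
$$
By $(*)$, $Y$ maps onto $bV\cap X^{sv}$ with acyclic fibers. So $Y$ is
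acyclic by induction. The fiber of $\rho:Y\to\mP^1$ at a point $a$ of
$U_\alpha\subset\mP^1$ is isomorphic to $a^{-1}bV\cap X^v$. For $a=1$, it
is neither empty nor acyclic. Hence $\rho$ is not constant; as $Y$ is
connected, $\rho$ is onto. The cone of $\mF_{\mP^1}\to R\rho_*\mF_Y$ is
non--zero and has no cohomology, so its support is infinite. Thus,
$a^{-1}b\in E$ for infinitely many $a\in U_\alpha$, as desired.

By proper base change, we now have
$$
Rq_*\mF_{M^v}=\mF_{D_v}\quad\text{for all } v\le y.\leqno(2)
$$

\medskip

\noindent
{\it Step 2: $\Delta(D_v)$ is empty for all $v\le y$.}
Again we use induction on $\ell(v)$, and it suffices to show that
$\Delta(D_v)$ is stable under each $U_\alpha$. This is clear if $D_v$ is
$U_\alpha$--stable. Otherwise $sv<v$, and we consider the closed set
$$
Y=\{(l,b)\in\mP^1\times D_{sv}~\vert~bV\cap lX^v\ne\emptyset\}.
$$
Its fibers over $D_{sv}$ are non--empty and connected, being images of
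acyclic sets as in Step 1. So they are points or $\mP^1$. The open subset
$$
Y^0=\{(a,b)\in U_\alpha\times H~\vert~a^{-1}b\in D_v\}\cong
U_\alpha\times D_v
$$
of $Y$ is irreducible and dominates $D_{sv}$. Its closure maps onto
$D_{sv}$, hence contains the fibers that are points; it clearly contains
the other fibers. So $Y$ is irreducible. It is not $\mP^1\times D_{sv}$,
since $D_v$ is not $U_\alpha$--stable. By induction and Lemma \ref{line},
$\Delta(Y)$ is a union of lines $\mP^1\times\{b\}$. As
$\Delta(Y)\cap Y^0$ is defined by the condition $a^{-1}b\in\Delta(D_v)$,
we conclude that $\Delta(D_v)$ is $U_\alpha$--stable.

\medskip

\noindent
{\it Step 3: $\Delta(V)$ is empty.}
Assume the contrary. Then the lowest non--zero perverse cohomology sheaf
of $\mF_V$ has a simple subobject $\cP$ whose support is a subvariety
$Z\ne V$. Let $u\le y$ be such that $Z\cap C_u$ is dense in $Z$, and put
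$$
D=\{b\in H~\vert~u\in bZ\}.
$$
Consider the maps
$$
H\stackrel{f}{\longleftarrow}H\times(C^u\cap X_y)
\stackrel{m}{\longrightarrow}X_y,\qquad f(b,x)=b,\quad m(b,x)=b^{-1}x,
$$
and the complex $\cK=Rf_!\,m^*\mF_V$ on $H$. The map $f$ is affine. The map
$m$ is smooth: by Lemma \ref{slice}(1), its composition with the
projection from $U_u\times H\times(C^u\cap X_y)$ is isomorphic to the action
map $H\times N_u\to X_y$. By (P2) and (P3), the functor $Rf_!\,m^*$ is
$t$--exact up to a shift. Since $Z\subseteq X_u$, we have
$m^{-1}(Z)=D\times\{u\}$ as sets. So this functor takes $\cP$ to a shifted
intermediate extension of a non--zero local system on a dense open subset
of $D$. It follows that there is an integer $j$ such that
$\cK\in\pD^{\ge j}$ and $\pH^j(\cK)$ has a simple subobject $\cQ$ whose
support $D'$ is an irreducible component of $D$.

We now compute $\cK$ in another way. Give the interval $\Pi=[u,y]$ of
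$W^P$ the topology whose closed sets are the upper sets. The map
$\sigma:X^u\cap X_y\to\Pi$ that sends $C^v\cap X_y$ to $v$ is continuous.
Let $E_v$ be the constant sheaf $\mF_p$ on the closed subset $[v,y]$. It is
the direct image of $\mF_p$ from the point $v$, and hence is injective. A
morphism $E_v\to E_w$ is zero unless $v\le w$, and then it is a multiple of
the restriction map. Let $\delta$ be the extension by zero of $\mF_p$ from
the open point $u$. Its Godement resolution $J^\bullet$ is finite, and
consists of finite direct sums of sheaves $E_v$.

Pulling $J^\bullet$ back to $M^u$ by $\sigma\circ\mu$, we obtain a
resolution of the extension by zero of the constant sheaf on
$\mu^{-1}(C^u)\cong m^{-1}(V)$. By (2), $\cK$ is therefore represented by the
complex obtained from $J^\bullet$ on replacing each $E_v$ with $\mF_{D_v}$.
The set
$$
\Sigma=\{v\in\Pi~\vert~D_v\subseteq D\}
$$
is an upper set. So the summands indexed by $\Sigma$ form subcomplexes
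$J^\bullet_\Sigma\subseteq J^\bullet$ and $\cK_\Sigma\subseteq\cK$.

By Step 2, the composition factors of the perverse cohomology sheaves of
$\cK_\Sigma$ are among the $\mF_{D_v}[\dim D_v]$ with $v\in\Sigma$. For
$\cK/\cK_\Sigma$, they are among those with $v\notin\Sigma$. The former are
supported in $D$, and the latter are not. So the connecting maps in the
long exact sequence vanish, and $\pH^i(\cK_\Sigma)$ is the largest subobject
of $\pH^i(\cK)$ supported in $D$, for all $i$. Thus,
$\cK_\Sigma\in\pD^{\ge j}$ and $\cQ\subseteq\pH^j(\cK_\Sigma)$. Moreover,
$\cQ=\mF_{D'}[n]$ where $n=\dim(D')$, and $D'=D_v$ for some $v\in\Sigma$. In
particular,
$$
\emptyset\ne D_y\subseteq D'\subseteq D.
$$
This implies $u\ne y$; otherwise, the inclusion $D_y\subseteq D$ would mean
that $V\cap C_y\subseteq Z$.

The morphism $\cQ[-j]\to\cK_\Sigma$ defines a section of the ordinary
cohomology sheaf $\cH^{j-n}(\cK_\Sigma)$ over $D'$. The complex $\cK_\Sigma$
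is supported in $D$, and has locally constant cohomology sheaves on a
nonsingular dense subset of $D'$ which is open in $D$. By (P1), our section
has non--zero germs on that subset. As the support of a section is closed,
all of its germs are non--zero. Now a point of $D_y$ lies in every $D_v$, so
that the stalk of $\cK_\Sigma$ there is the complex
$\Gamma(\Pi,J^\bullet_\Sigma)$. We conclude that
$$
\Gamma(\Pi,J^\bullet_\Sigma)\ \text{ is not exact.}\leqno(3)
$$

On the other hand, consider the open subset
$$
O=(H\setminus D)\cdot(V\cap C_y)
$$
of $C_y$. It is invariant under $U(u)$, because $D$ is. Since
$\mu^{-1}(X^v\cap C_y)$ is dense in $M^v$, the lower set $\Theta=\Theta(O)$
consists of those $v\le y$ with $D_v\not\subseteq D$. So $C_\Theta\cap X^v$
is empty for $v\in\Sigma$, and acyclic for $v\in\Pi\setminus\Sigma$ by Lemma
\ref{unions}. Pulling $J^\bullet$ back to $C_\Theta\cap X^u$ by $\sigma$, we
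see that $\Gamma(\Pi,J^\bullet/J^\bullet_\Sigma)$ computes $h_u(\Theta)$. By
Lemma \ref{key}, this complex is exact. So is $\Gamma(\Pi,J^\bullet)$, because
the only neighborhood of $y$ is $\Pi$, and $\delta$ has zero stalk at $y$. This
contradicts (3).

Thus $\Delta(V)$ is empty. The last assertion of Theorem \ref{criterion}
follows from (P4).

\medskip

\noindent
{\bf Remark.} The special intersections of Step 1 may be non--reduced,
which is one reason for using \'etale cohomology. In the quadric
$x_0x_4+x_1x_3+x_2^2=0$, for example, the Schubert variety $x_4=0$ meets its
translate $x_3=0$ in a double line.

\section{Proof of Theorem \ref{main}}

We may assume that $d\ge1$. Choose $y$ such that $V\cap C_y$ is dense in $V$,
and write $V_0=C_I$, where $I$ is a lower set. Let $\cV$ be the closure in
$X_y\times H\times\mA^1$ of the set
$$
\{(\gamma(t)bx,\,b,\,t)~\vert~x\in V,\ b\in H,\ t\ne0\}.
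$$
For $a\in H$, put $a_t=\gamma(t)^{-1}a\gamma(t)$. The map $(a,t)\mapsto a_t$
extends to $H\times\mA^1$, with $a_0=1$. So $H$ and $\mG_m$ act on the variety
$\cV$ by
$$
a\cdot(x,b,t)=(ax,a_tb,t),\qquad
\tau\cdot(x,b,t)=(\gamma(\tau)x,b,\tau t).
$$
Let $K=k(H)$, and let $\cV_K$ be the generic fiber of $\cV\to H$. It is
projective and flat over $\mA^1_K$. Its fiber at $t=1$ is the generic
translate of $V$. Its {\it special fiber}, the scheme--theoretic fiber at
$t=0$, is $H$--invariant, of pure dimension $d$, and has the class of $V$. As
the Schubert classes are linearly independent and $V$ is multiplicity--free,
the special fiber has support $(V_0)_K$ and is generically reduced.

For $u\le y$, let $\cS_u$ be the scheme--theoretic preimage of $C^u\cap X_y$
in $\cV$. By Lemma \ref{slice}(1), the action gives an isomorphism
$$
U_u\times\cS_u\cong\cV\cap(N_u\times H\times\mA^1).\leqno(4)
$$
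It preserves $t$, and for $t=0$ it also preserves the projection to $H$. So
$\cS_u$ is affine and integral. Let $A_u$ be the coordinate ring of
$(\cS_u)_K$. It is a graded quotient of $K[C^u\cap X_y][t]$, where the grading
given by $\mG_m$ is positive and $t$ has degree $1$. For $u\notin I$ we have
$A_u=tA_u$, whence $A_u=0$. For $u\in I$, the ring $A_u$ is a graded domain
with $K$ in degree $0$. Moreover, $A_u/tA_u$ is generically reduced of
dimension $d-\ell(u)$, with reduction
$$
\bar A_u=K\otimes_k k[V_0\cap C^u].
$$

Until the last two paragraphs of this section, $k$ has characteristic $p>0$.
Then $V_0$ is Frobenius split by (M2). So is $V_0\cap C^u$, as its product
with $U_u$ is open in $V_0$; and so is $\bar A_u$. The proof of the next lemma
normalizes the total space of the family, a device that I learned from
\cite{Kn07}.

\begin{lemma}\label{reduced}
For all $u\in I$, the ring $A_u$ is normal and $A_u/tA_u=\bar A_u$. In
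particular, the special fiber of $\cV_K$ is $(V_0)_K$.
\end{lemma}

\begin{proof}
We use descending induction on $u$, and drop it from the notation. If
$\ell(u)=d$, then $A/tA=K$ and $A=K[t]$. Let $\ell(u)<d$. The points of
$\Spec(A/tA)$ other than the vertex lie in cells $C_v$ with $v>u$. By
induction and (4), applied to $v$ and then to $u$, the ring $A$ is normal and
$A/tA$ is reduced at these points.

Let $\tilde A$ be the normalization of $A$; it is non--negatively graded. The
ring $A'=\tilde A/t\tilde A$ has no embedded primes, is equidimensional of
positive dimension, and agrees with $\bar A$ away from the vertex. So $A'$ is
reduced, contains $\bar A$ and has the same total ring of fractions, and
$A'/\bar A$ has finite length.

The part of degree $0$ in $A'$ is that of the domain $\tilde A$, a finite field
extension of $K$. It embeds into the function field of a component
$(X_w\cap C^u)_K$ of $\Spec(\bar A)$. This component is geometrically integral,
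so the extension is trivial. If $g\in A'$ is homogeneous of positive degree,
then $g^{p^r}\in\bar A$ for large $r$. A Frobenius splitting of $\bar A$
extends to the total ring of fractions, and its $r$th iterate maps $g^{p^r}$ to
$g$; so $g\in\bar A$. Thus, $A'=\bar A$ and $\tilde A=A+t\tilde A$. By the
graded Nakayama lemma, $\tilde A=A$.
\end{proof}

\begin{lemma}\label{generic}
For all $v$ and for general $b\in H$, the set $bV\cap X^v$ is acyclic or empty.
\end{lemma}

\begin{proof}
We extend scalars to an algebraic closure $\bar K$ of $K$, keeping the same
notation. The rings $\bar A_u$ remain Frobenius split. We claim that for each
$u\in I$, the direct images with compact supports of $\mF_p$ under
$t:\Spec(A_u)\to\mA^1$ are locally constant.

Let $z$ be a variable of degree $1$, and $\tau$ the coordinate on $\mA^1$. The
subscheme $t=\tau z$ of $\Proj(A_u[z])\times\mA^1$ compactifies our map. Its
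boundary $z=0$ is the constant family $\Proj(\bar A_u)\times\mA^1$. So it
suffices to show that the fibers of the compactification are acyclic. They are
of the form $\Proj(A')$, where $A'=A_u$ or $A'=\bar A_u[z]$. In both cases, $A'$
has a non--zero--divisor of degree $1$ with quotient $\bar A_u$, by Lemma
\ref{reduced}. This gives exact sequences of local cohomology
$$
H^{i-1}_\fm(\bar A_u)_{n+1}\to H^i_\fm(A')_n\to H^i_\fm(A')_{n+1}.
$$
All these modules vanish in large degrees. Frobenius acts injectively on
$H^*_\fm(\bar A_u)$ and multiplies degrees by $p$, so the left term is zero for
$n\ge0$. Hence $H^*_\fm(A')_0=0$, that is, $H^*(\Proj(A'),\cO)=\bar K$. The
claim follows.

The preimage of $X^v$ in $\cV_{\bar K}$ is proper over $\mA^1$, and stratified
by the $\Spec(A_u)$ with $u\ge v$. By the claim, the direct images of its
constant sheaf are locally constant. So its fibers at $1$ and at $0$ have the
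same cohomology. The fiber at $0$ is $(V_0\cap X^v)_{\bar K}$, which is acyclic
or empty by Lemma \ref{unions}. The fiber at $1$ is the geometric generic member
of the family $(bV\cap X^v)_{b\in H}$, and we conclude by constructibility.
\end{proof}

By Lemma \ref{reduced}, $V$ and $V_0$ have the same Hilbert polynomial, and the
fiber of $\cV$ at $(b,0)$ is $V_0$ for general $b\in H$. Fix such a $b$, and let
$\cV_b\subseteq X_y\times\mA^1$ be the closure of the family
$(\gamma(t)bV)_{t\ne0}$. It is flat over $\mA^1$, and isomorphic to
$V\times\mG_m$ over $\mG_m$. Its fiber at $0$ is a subscheme of $V_0$ with the
same Hilbert polynomial, so it is $V_0$. This is the required degeneration.

We now use the following result of \cite{HMS14,MQ18}. If $t$ is a
non--zero--divisor in an $F$--finite local ring $(\cO,\fm)$, and $\cO/t\cO$ is
Frobenius split, then $\cO$ is $F$--injective and multiplication by $t$ is onto
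on each $H^i_\fm(\cO)$. Thus, $\cV_b$ is $F$--injective along $V_0$. The
$F$--injective locus is open, so it contains the product of $V$ with a non--empty
open subset of $\mG_m$. By faithfully flat descent, $V$ is $F$--injective. By
Lemma \ref{generic} and Theorem \ref{criterion}, $V$ is $F$--rational. This
proves assertion (1). Assertion (5) follows from Theorem \ref{criterion} as well,
since the translates of $V$ under $G$ are multiplicity--free.

Let $\cO$ be the local ring of $\cV_b$ at a closed point of $V_0$, and let
$i\le d$. The cohomology module of the dualizing complex which is dual to
$H^i_\fm(\cO)$ has no $t$--torsion. It is also killed by a power of $t$, since
$V\times\mG_m$ is Cohen--Macaulay. So it vanishes. Hence $\cV_b$ and $V_0$ are
Cohen--Macaulay, which proves assertion (2).

The statements of assertion (3) hold for $V_0$, by (M2) and \cite{BK05} Theorems
1.4.8 and 1.2.9; the latter applies because $V_0$ is Cohen--Macaulay and
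equidimensional. They follow for $V$ by semicontinuity, applied to the structure
sheaves and the ideal sheaves of the fibers of $\cV_b$.

Let $\cL$ be ample, and put $S=\bigoplus_{n\ge0}H^0(V,\cL^n)$. By (M1) and
assertion (3), $S$ is the coordinate ring of the cone over $V$. It is normal and
Cohen--Macaulay, it is $F$--rational away from the vertex, and
$$
H^{d+1}_\fm(S)=\bigoplus_{n>0}H^d(V,\cL^{-n}).
$$
For $n>0$, the groups $H^d(\cL^{-n})$ of the fibers of $\cV_b$ form a vector
bundle on $\mA^1$. The Frobenius map $H^d(\cL^{-n})\to H^d(\cL^{-pn})$ is
injective for $V_0$, hence for a general fiber, hence for $V$. Dually, the trace
of Frobenius is onto on $\omega_S$. We finish as in \cite{FW89}. The quotient of
$\omega_S$ by its smallest non--zero stable submodule is graded, has finite
length, and lives in positive degrees. The trace is onto on this quotient and
divides degrees by $p$, so the quotient is zero. Thus, $S$ is $F$--rational, which
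proves assertion (4).

\smallskip

Finally, let $k$ have characteristic zero. Using (M1), choose a finitely generated
subring of $k$ over which $V$, its cone, and a rational equivalence between $V$ and
$V_0$ are defined. After localizing this ring, we may assume that $V$, $V_0$ and
the cone are flat over it, and that each geometric fiber $V'$ of $V$ is a variety
with the same class. We may also assume that the corresponding fibers of $V_0$ and
of the cone are $V'_0$ and the cone over $V'$. The theorem holds for those $V'$
that have positive characteristic. A variety whose reductions modulo $p$ are
$F$--rational has rational singularities (\cite{Sm97} Theorem 4.3), which gives
assertions (1) and (4). Assertion (3) follows by semicontinuity, and $V_0$ is
Cohen--Macaulay because $V'_0$ is.

Also, $V$ and $V_0$ have the same Hilbert polynomial. The special fiber of $\cV_K$
contains $(V_0)_K$, so it equals $(V_0)_K$, and we obtain the degeneration $\cV_b$
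as above. This proves assertion (2). The set $X^v\cap X_y$ is the complement of
the union of the $N_w$ with $w\not\ge v$, so it is cut out by extremal weight
sections, which are defined over $\mZ$. Hence, if $V\cap X^v$ were disconnected,
then $V'\cap X^v$ would be disconnected for some $V'$ of positive characteristic.
Applying this to all translates of $V$ proves assertion (5).

\end{document}
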